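\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\Ind{\operatorname{Ind}}
\def\Ad{\operatorname{Ad}}
\def\Prim{\operatorname{Prim}}
\def\supp{\operatorname{supp}}
\def\clsp{\overline{\operatorname{sp}}}
\def\id{\textnormal{id}}
\def\H{\mathcal{H}}
\def\L{\mathcal{L}}
\def\K{\mathcal{K}}
\def\F{\mathcal{F}}
\def\W{\mathcal{W}}
\def\M{\mathcal{M}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized fixed-point algebras]{Existence and uniqueness of generalized fixed-point algebras for integrable actions}
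\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rieffel's generalized fixed-point algebra is built from an auxiliary dense subalgebra, and an integrable action may have many such algebras or none. We determine when the construction is canonical. For a separable system in which the group is discrete or acts freely on the primitive ideal space, an integrable action has exactly one proper structure if and only if the orbits spend a uniformly bounded time in small open sets. The same condition is necessary and sufficient for the canonical algebra of averages to be Morita equivalent to an ideal in the reduced crossed product. For arbitrary second countable groups, a saturated proper action has either one proper structure or at least continuum many, and an extension property for pure states decides which. We also find a necessary and sufficient condition for a proper structure to exist after stabilization, and prove that every integrable outer action of a countably infinite group on a separable purely infinite simple algebra is proper. We apply these results to the symmetric imprimitivity theorem and to graph algebras.
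\end{abstract}

\maketitle

\section{Introduction}

When a locally compact group $G$ acts freely and properly on a space $P$, averaging over orbits turns functions in $C_c(P)$ into functions on $G\backslash P$, and leads to Green's Morita equivalence between $C_0(G\backslash P)$ and $C_0(P)\rtimes G$. Rieffel showed in \cite{rie-pr} how to carry out this construction for an action $\alpha$ on a noncommutative algebra $A$. The output is a generalized fixed-point algebra inside $M(A)^\alpha$, which is Morita equivalent to an ideal in $A\rtimes_{\alpha,r}G$. The input, however, is more than the action: one has to supply a dense subalgebra to play the part of $C_c(P)$. One would like to know when this extra structure exists, and when it is determined by the action.

An obvious necessary condition for existence is that the action be \emph{integrable}, so that a dense set of elements can be averaged. In \cite[\S6]{rie-pr2} Rieffel proposed to use an algebra of such averages, and asked for a Morita equivalence between it and an ideal in the crossed product. An Huef, Raeburn and Williams returned to both questions in \cite{ahrw}. They hoped that their methods would extend to integrable actions, and they had to prove that the fixed-point algebras coming from several different dense subalgebras agree.

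To see what can go wrong, let $S$ be a measurable subset of $\T$, and let $\Z$ act on $\K(L^2(S))$ by conjugation by the powers of $z$. The averages fill up $L^\infty(S)$, but the crossed product sees only continuous functions. Exel showed that the algebra of averages is in general too big \cite{exel}. Meyer identified the missing datum, which we call a \emph{proper structure}, and showed that there may be several or none \cite{meyer}; further examples are in \cite{bm,be}. In the positive direction, Meyer proved that there is exactly one structure when $G$ acts properly on $\Prim A$. We know of no earlier converse to this theorem, and we shall see that the obvious converse is false.

The right condition turns out to concern the length of time which an orbit spends in an open set $U\subset\Prim A$, rather than the times at which it returns. We say that the action has \emph{bounded sojourn times} if $\Prim A$ is covered by open sets $U$ for which
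\[
\sup_{P\in\Prim A}\big|\{s\in G:s^{-1}\cdot P\in U\}\big|<\infty,
\]
where $|\cdot|$ is left Haar measure. For commutative $A$, this condition appears in \cite{rie-pr2} and in an Huef's work on crossed products with bounded trace \cite{ah}. Our main theorem says that it settles Rieffel's problem for separable systems in which $G$ is discrete or acts freely on $\Prim A$. For an integrable action of this kind, the canonical algebra of averages is Morita equivalent to an ideal in the crossed product if and only if the sojourn times are bounded, and this happens if and only if there is exactly one proper structure (Theorem~\ref{thm-sojourn}). Some hypothesis on the stabilizers is needed for a criterion in terms of $\Prim A$ (Example~\ref{ex-weyl}). For general groups we have a dichotomy: a saturated proper action has either one proper structure or at least continuum many, and there is only one precisely when the pure states of the fixed-point algebra extend to $A$ in a controlled way (Theorem~\ref{thm-dichotomy}).

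When the sojourn times are unbounded, one can still ask for existence. We answer this question for the stabilized action $\alpha\otimes\id$ on $A\otimes\K$ (Theorem~\ref{thm-exist}). In particular, the stabilization of an integrable action is proper and saturated whenever the action is free on $\Prim A$, or is an outer action of a discrete group on a simple algebra. If this simple algebra is purely infinite and the group is infinite, there is no need to stabilize, and the failure of uniqueness is as bad as it could be: \emph{every} separable algebra which is Morita equivalent to the crossed product is a generalized fixed-point algebra for the one action. In general stabilization cannot be avoided (Example~\ref{ex-none}), and we do not have a criterion for existence which covers all unstabilized actions.

We review Meyer's framework in \S\ref{sec-back}. In \S\ref{sec-unique} we prove the dichotomy. The key step is a Baire category argument which converts uniqueness, or mere separability of the algebra of averages, into a norm estimate. In \S\ref{sec-sojourn} we use this estimate, much as one uses the Pimsner--Popa inequality \cite{pp}, to count returns. We discuss existence in \S\ref{sec-exist}. The last two sections contain a symmetric imprimitivity theorem which involves no dense subalgebras, and an application to free actions on directed graphs.

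\section{Background on integrable actions}\label{sec-back}

Throughout, $G$ is a second countable locally compact group and $\beta$ is an action of $G$ on a separable $C^*$-algebra $B$. A \emph{module} is a separable right Hilbert $B$-module $X$ with a compatible strongly continuous action $\gamma$ of $G$, and $X^\infty$ is the direct sum of countably many copies of $X$. We write $\L^G(Y,X)$ for the equivariant adjointable operators. If $\alpha$ is the induced action on $A=\K(X)$, then
\[
M_X:=\L^G(X)=M(A)^\alpha .
\]
When $X$ is full, it is a Morita equivalence between $(A,\alpha)$ and $(B,\beta)$, and we can identify the $G$-spaces $\Prim A$ and $\Prim B$. To obtain statements about a single action, take $X=A=B$.

Strong convergence means pointwise convergence in norm. A bounded sequence of positive operators $y_n$ tends strongly to $0$ if and only if $\langle x\,,\,y_nx\rangle\to0$ for all $x$ in a set with dense span, and this is the same as strict convergence in $M(A)$.

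The material in the next two paragraphs is from \cite{meyer}. Let $L:=L^2(G,B)$, with the action $\delta_s(f)(t)=\beta_s(f(s^{-1}t))$. A vector $\xi\in X$ is \emph{square-integrable} if
\[
R_\xi f:=\int_G\gamma_s(\xi)\cdot f(s)\,ds\qquad(f\in C_c(G,B))
\]
extends to an adjointable operator $R_\xi:L\to X$. Then $R_\xi$ is equivariant, and
\begin{equation}\label{eq-R}
(R_\xi^*x)(s)=\langle\gamma_s(\xi)\,,\,x\rangle,\qquad \|R_\xi f\|\leq\|\xi\|\,\|f\|_1,\qquad TR_\xi=R_{T\xi}
\end{equation}
for every equivariant adjointable $T$. We call $X$ \emph{integrable} if the square-integrable vectors are dense.\footnote{For $X=A$, this says that $\int_G\alpha_s(a)\,ds$ converges strictly for a dense set of positive $a$. Such actions are called proper in \cite{rie-pr2}, where the word integrable has a weaker meaning.} Equivalently, the ranges of the operators in $\W_X:=\L^G(L,X)$ span a dense subspace of $X$.

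Every $f\in C_c(G,B)\subset L$ is square-integrable, and $R_f^*=R_{f^\sharp}$ where $f^\sharp(s)=\beta_s(f(s^{-1}))^*$. The closure $C$ of $\{R_f:f\in C_c(G,B)\}$ is the image of $B\rtimes_{\beta,r}G$ in a faithful regular representation, in which $G$ acts by right translation and $B$ acts by $(\rho(b)f)(s)=\beta_s(b)f(s)$. We identify $C$ with the reduced crossed product, so that
\[
C\subset N:=\L^G(L).
\]
For a representation $\pi$ of $B$, we write $\Ind\pi$ for the representation of $C$ on $L\otimes_B\H_\pi=L^2(G,\H_\pi)$. The operators in $N$ also act on this space.

\begin{definition}
A \emph{proper structure} on $X$ is a closed subspace $\F$ of $\W_X$ such that $\F C\subset\F$, $\F^*\F\subset C$ and $\clsp\,\F L=X$. Its \emph{generalized fixed-point algebra} is $D(\F):=\clsp\,\F\F^*\subset M_X$. It is \emph{saturated} if $\clsp\,\F^*\F=C$.
\end{definition}

Thus $\F$ is an imprimitivity bimodule between $D(\F)$ and the ideal $\clsp\,\F^*\F$ of $C$, and $D(\F)$ acts nondegenerately on $X$. Proper structures are the essential concrete Hilbert modules of \cite{meyer}, where they are shown to correspond to the dense complete relatively continuous subspaces of $X$. If an action is proper in the sense of \cite{rie-pr} with respect to $A_0$, then $\{R_a:a\in A_0\}$ generates a proper structure on $A$ whose fixed-point algebra is Rieffel's. The modules here are dual to those in \cite{ahrw}.

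Because $X$ and $C$ are separable, every proper structure contains a separable one with the same ideal. Because $\F=\clsp\,\F C$, every proper structure is contained in
\[
\F_X:=\clsp\,\W_XC .
\]
We call $D_X:=\clsp\,\F_X\F_X^*$ the \emph{algebra of averages}; it is an ideal in $M_X$ which contains every generalized fixed-point algebra. When $X=A$, it is the closed span of the integrals $\int_G\alpha_s(ab^*)\,ds$ in which $a$ and $b$ have the form $R_\xi f$ with $f\in C_c(G,A)$. It is a version of the candidate in \cite[\S6]{rie-pr2} in which the elements are smoothed before they are averaged.

We need to know that $C$ is dense in $N$. The proof uses the resolvent argument from Kaplansky's density theorem.

\begin{lemma}\label{lem-dense}
Every self-adjoint contraction $T\in N$ is the strong limit of a sequence of self-adjoint contractions in $C$.
\end{lemma}

\begin{proof}
The strong topology is metrizable on bounded sets, and $C$ has a contractive approximate identity of operators $R_f$. So it suffices to approximate a contraction $T_0=R_f^*TR_f$. By \eqref{eq-R}, $T_0=R_\eta$ where $\eta\in L$ is the continuous function $s\mapsto\langle\delta_s(f)\,,\,Tf\rangle$, and $\eta^\sharp=\eta$. Choose $\chi_n\in C_c(G,[0,1])$ such that $\chi_n(s^{-1})=\chi_n(s)$ and $\chi_n\to1$ uniformly on compact sets. Then $x_n:=R_{\chi_n\eta}$ is a self-adjoint element of $C$. Since $\chi_n\eta\to\eta$ in $L$, \eqref{eq-R} gives $x_ng\to T_0g$ for $g\in C_c(G,B)$. Now
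\[
\big((x_n\pm i)^{-1}-(T_0\pm i)^{-1}\big)(T_0\pm i)g=(x_n\pm i)^{-1}(T_0-x_n)g\to0,
\]
so the resolvents converge strongly, and $h(x_n)\to h(T_0)$ strongly for every $h\in C_0(\R)$. Take $h:\R\to[-1,1]$ with $h(\lambda)=\lambda$ for $|\lambda|\leq1$.
\end{proof}

\section{Uniqueness of proper structures}\label{sec-unique}

We say that $(B,G,\beta)$ is \emph{rigid} if $NC\subset C$, or equivalently if $N=M(C)$. Our goal in this section is the following theorem, in which there is no restriction on the stabilizers.

\begin{thm}\label{thm-dichotomy}
Suppose that $\F$ is a saturated proper structure on a module $X$, and write $A=\K(X)$ and $D=D(\F)$. The following are equivalent:
\begin{enumerate}
\item[(1)] $(B,G,\beta)$ is rigid;
\item[(2)] $\F$ is the only proper structure on $X$;
\item[(3)] every element of $M(A)^\alpha$ is a multiplier of $D$;
\item[(4)] $D_X$ is separable;
\item[(5)] for each $d\in D_+$ there exists $a\in A_+$ such that every pure state $\phi$ of $D$ with $\phi(d)\geq1$ is the restriction of a pure state $\psi$ of $A$ with $\psi(a)\geq1$.
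\end{enumerate}
If these conditions hold, then $D=D_X$. If they fail, there are at least $2^{\aleph_0}$ saturated proper structures on $X$, and the saturated proper structures on $X\oplus X$ have at least $2^{\aleph_0}$ different fixed-point algebras.
\end{thm}

For a proper $G$-space, (5) says that every compact set of orbits is the image of a compact set.

\begin{definition}
An operator $F\in\L^G(Y,X)$ is \emph{tight} if $\|F^*y_nF\|\to0$ for every bounded sequence of positive elements $y_n\in M_X$ which tends strongly to $0$.
\end{definition}

Equivalently, $\|T_nF\|\to0$ whenever $T_n\in M_X$ is bounded and tends strongly to $0$. The tight operators form a closed subspace, and $FT$ is tight whenever $F$ is. It follows that $F$ is tight if and only if $FF^*$ is. If $F$ is tight, then so are the operators $F^*F$ and $(F^*F)^{1/2}$ on $Y$, because $Fy_nF^*\to0$ strongly whenever $y_n\to0$ strongly in $M_Y$.

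\begin{lemma}\label{lem-tight}
Let $F\in\L^G(Y,X)$.
\begin{enumerate}
\item[(1)] If $F^*M_XF$ is separable, then $F$ is tight.
\item[(2)] If $F$ is not tight, there are $\epsilon>0$ and unitaries $U_t\in M_X$, indexed by $t\in\{0,1\}^\N$, such that $\|U_tF-U_{t'}F\|\geq\epsilon$ for $t\not=t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Omega$ of positive contractions in $M_X$ is completely metrizable in the strong topology. For (1), fix $\epsilon>0$. Countably many of the closed sets $\{y\in\Omega:\|F^*yF-c\|\leq\epsilon\}$ cover $\Omega$, so one of them has an interior point $y_0$. Suppose that $y_n\to0$ in $\Omega$, and set $z_n=(1-y_n)^{1/2}y_0(1-y_n)^{1/2}$. Both $z_n$ and $z_n+y_n$ belong to $\Omega$ and converge to $y_0$. Thus $\|F^*y_nF\|\leq2\epsilon$ for large $n$.

For (2), choose $\epsilon>0$ and $y_n\to0$ in $\Omega$ with $\|y_nF\|>6\epsilon$. The unitaries $V_n=\exp(iy_n)$ and their adjoints tend strongly to $1$. Since $|e^{i\lambda}-1|\geq\lambda/2$ on $[0,1]$, there are unit vectors $\zeta_n$ with $\|(V_n-1)F\zeta_n\|>3\epsilon$. Let $\{x_i\}$ be dense in $X$, and write $P_n(t)=V_1^{t_1}\cdots V_n^{t_n}$. By passing to a subsequence, we can arrange that
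\[
\|(V_n-1)F\zeta_k\|<2^{-n}\epsilon,\quad \|(V_n-1)x_k\|<2^{-n},\quad\|(V_n^*-1)P_{n-1}(t)^*x_k\|<2^{-n}
\]
for all $k<n$ and all $t$. Then $P_n(t)$ and $P_n(t)^*$ converge strongly, so the limit $U_t$ of $P_n(t)$ is a unitary in $M_X$, and $\|(U_t-P_k(t))F\zeta_k\|\leq\epsilon$. If $t$ and $t'$ first differ in the $k$th place, then
\[
\|(U_t-U_{t'})F\zeta_k\|\geq\|(V_k-1)F\zeta_k\|-2\epsilon\geq\epsilon.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-supply}
Let $X$ be an integrable module.
\begin{enumerate}
\item[(1)] If $\F$ is the only proper structure on $X$, then $M_X$ multiplies $D(\F)$.
\item[(2)] If $\F$ is a proper structure and $M_X$ multiplies $D(\F)$, then every element of $\F$ is tight.
\item[(3)] If $D_X$ is Morita equivalent to a separable algebra, then every element of $\F_X$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
For each unitary $U\in M_X$, the space $U\F$ is a proper structure. Since the unitaries span $M_X$, this gives (1). In (2) we have $M_X\F\subset\F$, because $\F=\clsp\,D(\F)\F$. Thus $F^*M_XF\subset C$ for $F\in\F$, and Lemma~\ref{lem-tight} applies. For (3), write $D_X=\K(Z)$ for a Hilbert module $Z$ over a separable algebra, and let $d=FF^*$. Then $\overline{dZ}$ is countably generated, so $\overline{dD_Xd}=\K(\overline{dZ})$ is separable. This algebra contains $dM_Xd$, so $d$ and $F$ are tight.
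\end{proof}

\begin{prop}\label{prop-rigid}
Suppose that $(B,G,\beta)$ is rigid and $X$ is integrable. Then $\F_X$ is the unique proper structure on $X$, it is separable, and its elements are tight.
\end{prop}

\begin{proof}
Since $C\W_X^*\W_XC\subset CNC\subset C$, the space $\F_X$ is a proper structure, and its elements are tight by Lemma~\ref{lem-supply}(2). Let $\F_0$ be any separable proper structure, and let $\{e_n\}$ be an approximate identity for $D(\F_0)$. Then $1-e_n\to0$ strongly, so $e_nF\to F$ in norm for every $F\in\F_X$. But $e_nF\in\clsp\,\F_0\F_0^*\F_X\subset\F_0$. Thus $\F_0=\F_X$. Every proper structure lies between some such $\F_0$ and $\F_X$.
\end{proof}

To connect tightness with pure states, we use the excision theorem of Akemann, Anderson and Pedersen \cite[Proposition~2.2]{aap}. This says that for each pure state $\phi$ of a $C^*$-algebra $D$, there is a decreasing net of positive contractions $y_\lambda\in D$ such that $\phi(y_\lambda)=1$ and $\|y_\lambda dy_\lambda-\phi(d)y_\lambda^2\|\to0$ for all $d\in D$.

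\begin{lemma}\label{lem-peak}
Let $Y$ be a Hilbert module over a $C^*$-algebra $B'$, and let $\{y_\lambda\}$ be such a net for a pure state $\phi$ of a subalgebra $D$ of $\L(Y)$. Suppose that $\zeta\in Y$ and $\|\langle\zeta\,,\,y_\lambda\zeta\rangle\|\geq\delta>0$ for all $\lambda$. Then there are an irreducible representation $\sigma$ of $B'$ and unit vectors $h\in\H_\sigma$ and $w\in Y\otimes_{B'}\H_\sigma$ such that $w$ defines the state $\phi$ on $D$ and $|(\zeta\otimes h\,|\,w)|^2\geq\delta$.
\end{lemma}

\begin{proof}
The function $\psi\mapsto\inf_\lambda\psi(\langle\zeta\,,\,y_\lambda\zeta\rangle)$ is affine and upper semicontinuous on the quasi-state space of $B'$. By compactness its maximum is at least $\delta$, and by Bauer's maximum principle this maximum is attained at a pure state. Let $(\sigma,h)$ be its GNS representation, let $\xi=\zeta\otimes h$, and let $Q$ be the strong limit of $y_\lambda\otimes1$. Then $(Q\xi\,|\,\xi)\geq\delta$ and $Q(d\otimes1)Q=\phi(d)Q^2$ for $d\in D$. Since $\|Q\xi\|^2\leq(Q\xi\,|\,\xi)$, we can take $w=Q\xi/\|Q\xi\|$.
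\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dichotomy}]
Proposition~\ref{prop-rigid} shows that (1) implies (2), (3), (4) and $D=D_X$. To see that (1) implies (5), let $d\in D_+$ and let $a_0\in A$ be strictly positive. Because $d^{1/2}$ is tight, there exists $\delta>0$ such that every positive contraction $y\in D$ with $\|d^{1/2}yd^{1/2}\|\geq1$ satisfies $\|a_0ya_0\|\geq\delta$. If $\phi$ is pure and $\phi(d)\geq1$, the members of an excising net satisfy
\[
\|d^{1/2}y_\lambda d^{1/2}\|=\|y_\lambda^{1/2}dy_\lambda^{1/2}\|\geq\phi(d)\geq1.
\]
Lemma~\ref{lem-peak}, with $Y=A$ and $\zeta=a_0$, now gives a pure state $\psi$ of $A$ which restricts to $\phi$ and has $\psi(a_0^2)\geq\delta$. So (5) holds with $a=a_0^2/\delta$.

Next we claim that each of (2)--(5) implies
\begin{equation}\label{eq-star}
\|dz_nd\|\to0\ \text{ for $d\in D_+$ and all bounded $z_n\in D_+$ with $z_n\to0$ strongly.}
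\end{equation}
For (2), (3) and (4), this follows from Lemma~\ref{lem-supply}. Assume (5), and suppose that $d$ and $z_n$ are contractions with $\|dz_nd\|\geq\epsilon$ for all $n$. Choose pure states $\phi_n$ of $D$ with $\phi_n(dz_nd)=\|dz_nd\|$. Then $\phi_n(d)\geq\epsilon$, so there exist $a\in A_+$ and states $\psi_n$ of $A$ which restrict to $\phi_n$ and have $\psi_n(a)\geq1$. Because $\psi_n$ attains the norm of $dz_nd$, we have
\[
\psi_n(adz_nd)=\psi_n(a)\|dz_nd\|\geq\epsilon.
\]
This is impossible, because $dz_nd\to0$ strictly. The claim follows.

Now assume \eqref{eq-star}. Let $y_n\in C$ be bounded and self-adjoint with $y_n\to0$ strongly, and let $F_1,F_2\in\F$. With $z_n=F_1y_n^2F_1^*$ and $d=(F_2F_2^*)^{1/2}$, we have
\[
\|y_nF_1^*F_2\|^2=\|F_2^*z_nF_2\|=\|dz_nd\|\to0.
\]
Since $\F$ is saturated, $\|y_nc\|\to0$ for all $c\in C$. So if $x_n\to T$ as in Lemma~\ref{lem-dense}, then $\{x_nc\}$ is Cauchy in norm, and $Tc\in C$. This proves (1).

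Finally, suppose that (1) fails, and let $\F_0\subset\F$ be a separable saturated proper structure. Then \eqref{eq-star} fails for $\F_0$, so some $F\in\F_0$ is not tight. Apply Lemma~\ref{lem-tight}(2) to $FF^*$. The operators $U_tFF^*$ are uniformly separated, and hence so are the $U_tF$. Each of the separable structures $U_t\F_0$ contains $U_tF$, and can contain only countably many of the $U_{t'}F$. So there are $2^{\aleph_0}$ of these structures. The same argument applies to the separable algebras $D(\F_0\oplus U_t\F_0)$, which contain $U_tFF^*$ in an off-diagonal corner.
\end{proof}

\begin{remark}\label{rem-1988}
The non-uniqueness occurs within Rieffel's original theory. Suppose that $\alpha$ is proper and saturated with respect to $A_0$ in the sense of \cite{rie-pr}, with fixed-point algebra $D$. For each unitary $U\in M(A)^\alpha$, the action on $M_2(A)$ is proper and saturated with respect to $\Ad(1\oplus U)(M_2(A_0))$, and the fixed-point algebra has $UD$ as an off-diagonal corner. So the fixed-point algebra of $M_2(A)$ is independent of the dense subalgebra if and only if the system is rigid.
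\end{remark}

\section{Sojourn times in the primitive ideal space}\label{sec-sojourn}

We now look for a condition on the orbits which is equivalent to rigidity. The group acts on $\Prim B$ by $s\cdot P=\beta_s(P)$, so that $\ker(\pi\circ\beta_s)=s^{-1}\cdot\ker\pi$. For an open subset $U$ of $\Prim B$, we set
\[
m(U):=\sup_{P\in\Prim B}\big|\{s\in G:s^{-1}\cdot P\in U\}\big|.
\]
As in the introduction, $\beta$ has \emph{bounded sojourn times} if the open sets with $m(U)<\infty$ cover $\Prim B$. Since $m$ is subadditive, every compact set then lies in one such $U$. An action which is proper on $\Prim B$ has bounded sojourn times.

\begin{thm}\label{thm-sojourn}
Let $X$ be a full integrable module, and consider the following conditions:
\begin{enumerate}
\item[(1)] $\beta$ has bounded sojourn times;
\item[(2)] $(B,G,\beta)$ is rigid;
\item[(3)] $D_X$ is Morita equivalent to an ideal in $B\rtimes_{\beta,r}G$;
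\item[(4)] $D_X$ is separable;
\item[(5)] $X$ has exactly one proper structure.
\end{enumerate}
Then \textnormal{(1)} implies \textnormal{(2)}, and \textnormal{(2)} implies each of \textnormal{(3)--(5)}. If $G$ is discrete or acts freely on $\Prim B$, then all five conditions are equivalent.
\end{thm}

\begin{proof}[Proof that \textnormal{(1)} implies the other conditions]
Let $e=(e_0-\epsilon)_+$ for some $e_0\in B_+$ and $\epsilon>0$. Then $\{P:e\notin P\}$ lies in a compact set, and hence in an open set $U$ with $m(U)<\infty$. Suppose that $\xi\in L$ is square-integrable and $\pi$ is an irreducible representation of $B$. For $v$ in the dense subspace $C_c(G,B)\odot\H_\pi$ of $L^2(G,\H_\pi)$, we have
\[
(R_{\xi\cdot e}\otimes1)v=\int_G\delta_s(\xi\cdot e)\otimes v(s)\,ds.
\]
The integrand vanishes unless $s^{-1}\cdot\ker\pi\in U$, so the Cauchy--Schwarz inequality gives
\[
\|R_{\xi\cdot e}\|\leq m(U)^{1/2}\|\xi\cdot e\|.
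\]
Now take $T\in N$ and $f\in C_c(G,B)$, and choose $\eta_n\in C_c(G,B)$ converging to $Tf$ in $L$. The estimate shows that $R_{\eta_n\cdot e}\to R_{(Tf)\cdot e}=TR_{f\cdot e}$ in norm, so $TR_{f\cdot e}\in C$. The operators $R_{f\cdot e}=R_f\rho(e)$ span a dense subspace of $C$, and we have proved (2). Proposition~\ref{prop-rigid} gives (3), (4) and (5).
\end{proof}

The converse depends on the following proposition.

\begin{prop}\label{prop-count}
Suppose that $G$ is discrete or acts freely on $\Prim B$. Let $F\in\W_X$ be tight, let $f\in C_c(G,B)$, and set $b=\langle Ff\,,\,Ff\rangle$. Then for every $\epsilon>0$, the open set $U=\{P:\|b+P\|>\epsilon\}$ has $m(U)<\infty$.
\end{prop}

We fix an irreducible representation $\pi$ of $B$, and must find a bound, independent of $\pi$, for the measure of
\[
S:=\{s\in G:\|\pi(\beta_s(b))\|>\epsilon\}.
\]
In both cases the idea is that a large $S$ supports a projection which overlaps substantially with the range of $F^*$, but is spread so thinly over $S$ that it is nearly $0$ in the strong topology.

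Suppose first that $G$ is discrete, and write $\chi_s$ for the characteristic function of $\{s\}$. Each $T\in N$ has a matrix $(T_{s,r})$ with entries in $M(B)$, and we write $\Phi(T)=T_{e,e}$. For $c\in B$ we have $\langle\chi_sc\,,\,T\chi_sc\rangle=c^*\beta_s(\Phi(T))c$. So a bounded positive sequence $y_n\in N$ with $\|\Phi(y_n)\|\to0$ tends strongly to $0$.

\begin{proof}[Proof of Proposition~\ref{prop-count} for discrete $G$]
Let $t=(FR_f)^*(FR_f)$. Then $t^{1/2}$ is tight and $\Phi(t)=b$. By tightness, there is a constant $K$ such that
\begin{equation}\label{eq-index}
\|t^{1/2}yt^{1/2}\|\leq\epsilon/2+K\|\Phi(y)\|
\end{equation}
for every positive contraction $y\in C$.

Inducing the universal representation of $B$ gives a representation of $C$ which generates the von Neumann crossed product $\M$ of $B^{**}$ by $G$. We view $B^{**}$ as a subalgebra of $\M$, and write $u_s$ for the unitaries which implement $\beta$. The map $\Phi$ extends to the canonical faithful normal expectation of $\M$ onto $B^{**}$, and $t$ acts as an element of $\M$ by Lemma~\ref{lem-dense}. We claim that \eqref{eq-index} holds for all positive contractions in $\M$. Indeed, fix a unit vector $v$ and put $\phi(y)=(yt^{1/2}v\,|\,t^{1/2}v)$. By the minimax theorem, there is a single quasi-state $\psi$ of $B$ such that $\phi(y)\leq\epsilon/2+K\psi(\Phi(y))$ for all positive contractions $y\in C$. Both $\phi$ and $\psi\circ\Phi$ are normal, so Kaplansky's theorem extends this inequality to $\M$, and the claim follows.

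Replacing $\pi$ by $\pi\circ\beta_s$ translates $S$, so we may suppose that $e\in S$. Let $H=\{s:\pi\circ\beta_s\cong\pi\}$. Then $S$ is a union of cosets $Hs$, and we take $s_1=e,s_2,\dots,s_n\in S$ in distinct cosets. The representations $\pi\circ\beta_{s_i}$ are inequivalent, and in the corresponding summands of $B^{**}$ we can find minimal projections $q_i$ with $q_ibq_i\geq\epsilon q_i$. There are partial isometries $x_i\in B^{**}u_{s_i}^*$ with $x_i^*x_i=q_1$ and $x_ix_i^*=q_i$.

Consider $\M_1=q_1\M q_1$, with the faithful normal state $\tau$ defined by $\Phi(x)=\tau(x)q_1$. The space $q_1B^{**}u_sq_1$ is $0$ for $s\notin H$, and is spanned by a unitary $v_s$ of $\M_1$ for $s\in H$. The $v_s$ multiply projectively and form an orthonormal basis for $L^2(\M_1,\tau)$, so $\tau$ is a trace. Suppose that $r$ is a minimal projection in $\M_1$, with central support $z$. Then $z\M_1\cong M_d(\mathbb{C})$ for some $d$, and $\tau(z)=d\tau(r)\leq1$. Computing the dimension of $zL^2(\M_1,\tau)$ gives
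\[
d^2=\sum_{s\in H}\|zv_s\|_2^2=|H|\,d\,\tau(r).
\]
Thus $H$ is finite and $\tau(r)^2\leq1/|H|$. So for every $\kappa>|H|^{-1/2}$, where we read $\infty^{-1/2}$ as $0$, we can write $q_1$ as a finite sum of projections $r_l\in\M_1$ with $\tau(r_l)\leq\kappa$.

For each $l$ and each $n$th root of unity $\omega$, define
\[
p_{\omega,l}=\frac1n\sum_{i,j=1}^n\omega^{i-j}x_ir_lx_j^*.
\]
These are projections with sum $q=\sum q_i$. Since $q_iB^{**}q_j=0$ for $i\not=j$, we have $\Phi(p_{\omega,l})=n^{-1}\tau(r_l)q$. The formula $\tau'(x)=n^{-1}\sum_i\tau(x_i^*xx_i)$ defines a tracial state on $q\M q\cong M_n(\M_1)$, and $\tau'(qtq)\geq\epsilon$ because $\Phi(x_i^*tx_i)=x_i^*bx_i\geq\epsilon q_1$. Hence one of the nonzero projections $p=p_{\omega,l}$ satisfies $\tau'(ptp)\geq\epsilon\tau'(p)$, and then $\|t^{1/2}pt^{1/2}\|=\|ptp\|\geq\epsilon$. Now \eqref{eq-index} gives $\epsilon/2\leq K\kappa/n$. It follows that $H$ is finite and $n|H|^{1/2}\leq2K/\epsilon$. Therefore $S$ has at most $(2K/\epsilon)^2$ elements.
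\end{proof}

For free actions we need the intertwiners between regular representations. The next lemma is essentially known (see \cite{sau}), but we need the formula.

\begin{lemma}\label{lem-inter}
Suppose that $G$ acts freely on $\Prim B$, and that $\pi$ and $\sigma$ are irreducible representations of $B$. Every nonzero operator $V$ which intertwines $\Ind\pi$ and $\Ind\sigma$ has the form $(Vv)(s)=V_0v(rs)$, where $r\in G$ and $V_0$ intertwines $\pi\circ\beta_r$ and $\sigma$. In particular, $\Ind\pi$ is irreducible.
\end{lemma}

\begin{proof}
Define $\theta_\pi:G\to\Prim B$ by $\theta_\pi(s)=s^{-1}\cdot\ker\pi$. This is a continuous injection, and $\Prim B$ is a standard Borel space \cite{eff}, so $\theta_\pi$ is a Borel isomorphism onto a Borel set. For an ideal $J$ of $B$, the projection onto the essential subspace of $\rho(J)$ in $L^2(G,\H_\pi)$ is multiplication by the characteristic function of $\theta_\pi^{-1}(\{P:J\not\subset P\})$. So $V$ intertwines multiplication by the characteristic functions of $\theta_\pi^{-1}(\Omega)$ and $\theta_\sigma^{-1}(\Omega)$ for every open $\Omega$, and hence for every Borel $\Omega$. Since $V\not=0$, we must have $\ker\sigma=\ker(\pi\circ\beta_r)$ for some $r$, and this $r$ is unique.

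The unitary $\Lambda$ defined by $(\Lambda v)(s)=v(rs)$ intertwines $\Ind\pi$ and $\Ind(\pi\circ\beta_r)$. Now $V\Lambda^*$ commutes with $L^\infty(G)$ and with right translations, and these generate $B(L^2(G))$. Thus $V\Lambda^*=1\otimes V_0$, and $V_0$ has the required property. When $\sigma=\pi$, we have $r=e$, and $V_0$ is a scalar.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-count} for free actions]
By scaling, we may suppose that $\|F\|\leq1$ and that $f$ is a unit vector in $L$. Let $t=F^*F$. Because $t^{1/2}$ is tight, there are $\zeta_1,\dots,\zeta_k\in C_c(G,B)$ and $\delta>0$ such that, for positive contractions $y\in C$,
\begin{equation}\label{eq-free}
\|t^{1/2}yt^{1/2}\|\geq\epsilon\ \Longrightarrow\ \max_j\|\langle\zeta_j\,,\,y\zeta_j\rangle\|\geq\delta.
\end{equation}

Let $Q=\supp f$, and suppose that $s_1,\dots,s_n\in S$ are such that the sets $s_iQ$ are disjoint. Choose unit vectors $h_i$ with $(\pi(\beta_{s_i}(b))h_i\,|\,h_i)>\epsilon$, and put $w_i=\delta_{s_i}(f)\otimes h_i\in L^2(G,\H_\pi)$. Then $w_i$ is supported in $s_iQ$, and
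\[
\|w_i\|\leq1,\qquad\|w_i\|_\infty\leq\|f\|_\infty,\qquad(tw_i\,|\,w_i)>\epsilon.
\]
Averaging over the signs shows that some vector $v_0=n^{-1/2}\sum\pm w_i$ has $(tv_0\,|\,v_0)\geq\epsilon$. Since $\epsilon\leq\|v_0\|^2\leq1$, the unit vector $v=v_0/\|v_0\|$ satisfies
\[
(tv\,|\,v)\geq\epsilon\quad\text{and}\quad\|v\|_\infty\leq(n\epsilon)^{-1/2}\|f\|_\infty.
\]

By Lemma~\ref{lem-inter}, $v$ defines a pure state $\phi$ of $C$. Let $\{y_\lambda\}$ be an excising net for $\phi$. Each $y_\lambda$ fixes $v$, so $\|t^{1/2}y_\lambda t^{1/2}\|\geq\epsilon$. Since the net is decreasing, \eqref{eq-free} gives one $j$ such that $\|\langle\zeta_j\,,\,y_\lambda\zeta_j\rangle\|\geq\delta$ for all $\lambda$. Let $\sigma$, $h$ and $w$ be as in Lemma~\ref{lem-peak}. The representations $\Ind\pi$ and $\Ind\sigma$ are irreducible, and $v$ and $w$ define the same state, so there is a unitary intertwiner carrying $v$ to $w$. Lemma~\ref{lem-inter} implies that $\|w\|_\infty=\|v\|_\infty$. Thus
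\[
\delta\leq|(\zeta_j\otimes h\,|\,w)|^2\leq\|\zeta_j\|_1^2\,\|w\|_\infty^2\leq\|\zeta_j\|_1^2\,\|f\|_\infty^2/(n\epsilon).
\]
So $n\leq n_0$ for a constant $n_0$ which does not depend on $\pi$. For a maximal family $\{s_i\}$ we have $S\subset\bigcup s_iQQ^{-1}$, and hence $|S|\leq n_0|QQ^{-1}|$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm-sojourn}]
By Lemma~\ref{lem-supply}, each of (3), (4) and (5) gives a set of tight operators $F\in\W_X$ whose ranges span a dense subspace of $X$. Because $X$ is full, for each $P\in\Prim B$ we can find such an $F$ and $f\in C_c(G,B)$ with $\langle Ff\,,\,Ff\rangle\notin P$. Proposition~\ref{prop-count} then gives a neighbourhood $U$ of $P$ with $m(U)<\infty$.
\end{proof}

\begin{example}\label{ex-weyl}
Let $G=\R^2$ act on $B=\K(L^2(\R))$ by conjugation by the Weyl operators. By the Stone--von Neumann theorem, $C$ is isomorphic to the compact operators. In the representation induced from the identity representation of $B$, which is faithful on $N$, Lemma~\ref{lem-dense} gives $N\subset C''=M(C)$. So the system is rigid. But $\Prim B$ is a point, and the sojourn times are infinite.
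\end{example}

This kind of rigidity does not survive tensoring, and we obtain a characterization of bounded sojourn times which is valid for all systems.

\begin{cor}
The action $\beta$ has bounded sojourn times if and only if the diagonal action on $B\otimes C(Y)$ is rigid for every compact metrizable $G$-space $Y$.
\end{cor}

\begin{proof}
We have $\Prim(B\otimes C(Y))=\Prim B\times Y$ and $m(U\times Y)=m(U)$. Since $Y$ is compact, the diagonal action has bounded sojourn times if and only if $\beta$ does. The result will follow from Theorem~\ref{thm-sojourn}, applied to the regular module, if we can find a $Y$ on which $G$ acts freely. Veech proved that $G$ acts freely on some compact space \cite{veech}. Each $s\not=e$ then has no fixed point in some metrizable quotient of this space, and the same is true of all elements near $s$. The product of countably many of these quotients is a suitable $Y$.
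\end{proof}

\section{Existence of proper structures}\label{sec-exist}

The \emph{support} of an integrable module $X$ is the submodule $S(X):=\clsp\,\W_X^*X$ of $L$. It is invariant under $G$ and under $N$. When $G$ is discrete, we say that $\beta$ is \emph{outer} if no $\beta_s$ with $s\not=e$ is implemented by a unitary in $M(B)$.

\begin{thm}\label{thm-exist}
Let $X$ be a nonzero full integrable module.
\begin{enumerate}
\item[(1)] The module $X^\infty$ has a proper structure if and only if $S(X)=\clsp\,IL$ for some ideal $I$ of $B\rtimes_{\beta,r}G$. We always have $X^\infty\cong S(X)^\infty$.
\item[(2)] Suppose that $G$ acts freely on $\Prim B$, or that $G$ is discrete, $B$ is simple and $\beta$ is outer. Then $S(X)=L$, so $X^\infty\cong L^\infty$ has a saturated proper structure.
\item[(3)] Suppose that $G$ is infinite and discrete, $B$ is simple and purely infinite, and $\beta$ is outer. Then $X\cong L^\infty$. Every separable $C^*$-algebra which is Morita equivalent to $B\rtimes_{\beta,r}G$ is isomorphic to $D(\F)$ for some saturated proper structure $\F$ on $X$.
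\end{enumerate}
\end{thm}

The induced action on $\K(L^\infty)=B\otimes\K(L^2(G))\otimes\K$ is $\beta\otimes\Ad\lambda\otimes\id$, where $\lambda$ is the left regular representation. This action is proper in the original sense of \cite{rie-pr}, by \cite[Theorem~5.7]{rie-pr2}. So in (2) the action on $\K(X)\otimes\K$, and in (3) the action on $\K(X)$ itself, is proper in that sense. These statements are analogues of the results on dominant actions of Connes and Takesaki \cite{ct}.

Part (1) rests on the stabilization argument of Mingo and Phillips \cite{mp}, which Meyer adapted to integrable modules in \cite{meyer-kk}. We need it in the following form.

\begin{lemma}\label{lem-swindle}
If the ranges of the operators in $\L^G(Y,Z)$ span a dense subspace of $Z$, then $Z\oplus Y^\infty\cong Y^\infty$ equivariantly.
\end{lemma}

\begin{proof}
Choose contractions $T_n\in\L^G(Y,Z)$ whose ranges span a dense subspace, with each operator repeated infinitely often. Define $T\in\L^G(Y^\infty,Z\oplus Y^\infty)$ by
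\[
T\big((y_n)\big)=\Big(\sum_n2^{-n}T_ny_n,\ (4^{-n}y_n)\Big).
\]
Applying $T$ to the vector with $2^ny$ in the $n$th place, for those $n$ with $T_n=T_k$, shows that $(T_ky,0)$ is in the closure of the range. It follows that $T$ has dense range, and it is clear that $T^*$ does. So the polar decomposition of $T$ gives an equivariant unitary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exist}\textnormal{(1)}]
Let $Y=S(X)$. Each $W\in\W_X$ restricts to an operator in $\L^G(Y,X)$, with adjoint $W^*$. The ranges of the adjoints span a dense subspace of $Y$. Since $\overline{WW^*X}=\overline{WL}$, the ranges of the restrictions span a dense subspace of $X$. Two applications of Lemma~\ref{lem-swindle} give $X^\infty\cong X^\infty\oplus Y^\infty\cong Y^\infty$.

If $Y=\clsp\,IL$, the finitely supported columns with entries in $I$ span a proper structure on $Y^\infty$, which is saturated when $I=C$. Conversely, let $\F$ be a proper structure on $X^\infty$, with ideal $I$. Then $\clsp\,IL\subset S(X^\infty)=S(X)$. Since $X^\infty=\clsp\,\F IL$, we also have $S(X^\infty)\subset\clsp\,NIL$, and this is $\clsp\,IL$ by Lemma~\ref{lem-dense}.
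\end{proof}

For outer actions we use a lemma of Kishimoto \cite[Lemma~3.2]{kis}. This says that if $B$ is simple, $b\in B_+$, $b_1,\dots,b_k\in B$, and $\theta_1,\dots,\theta_k$ are outer automorphisms, then for each $\epsilon>0$ there is a positive $x$ of norm one with $\|xbx\|\geq\|b\|-\epsilon$ and $\|xb_i\theta_i(x)\|\leq\epsilon$. The operators we need are not in the crossed product, but the lemma still applies in the strong topology.

\begin{lemma}\label{lem-kis}
Suppose that $G$ is discrete, $B$ is simple and $\beta$ is outer. Let $F\in\F_X$, and suppose that $b=\Phi(F^*F)$ has norm one. Then there are positive contractions $x_n\in B$ such that $\|x_nbx_n\|\to1$ and
\[
\rho(x_nc_n)^*F^*F\rho(x_nc_n)-\rho(c_n^*x_nbx_nc_n)\to0
\]
strongly for every bounded sequence $\{c_n\}$ in $B$.
\end{lemma}

\begin{proof}
Write $t=F^*F$. Since $F\in\clsp\,\W_X\rho(B)$, the column $(t_{s,e})_{s\in G}$ belongs to $L$. Choose a finite set $Q_n$ containing $e$ outside which this column has norm less than $1/n$. Kishimoto's lemma gives $x_n$ such that $\|x_nbx_n\|\geq1-1/n$ and $\|\beta_s(x_n)t_{s,e}x_n\|\leq1/(n|Q_n|)$ for $s\in Q_n\setminus\{e\}$. The corresponding column of the displayed operator has entries $\beta_s(x_nc_n)^*t_{s,e}x_nc_n$ for $s\not=e$ and $0$ for $s=e$, so its norm is at most $2\|c_n\|^2/n$. The operators are bounded and equivariant, and hence tend strongly to $0$.
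\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exist}\textnormal{(2)}]
It suffices to show that $S(X)\odot\H_\pi$ is dense in $L^2(G,\H_\pi)$ for every irreducible $\pi$, for then no pure state of $\K(L)$ vanishes on the hereditary subalgebra $\K(S(X))$. The orthogonal complement of this subspace is
\[
Z=\{v:(W\otimes1)v=0\text{ for all }W\in\W_X\},
\]
and it is invariant under $\Ind\pi$. Since $X$ is full and integrable, $Z$ is not the whole space. If the action is free, then $Z=0$ by Lemma~\ref{lem-inter}.

In the outer case, suppose that $Z\not=0$. Since $Z$ is invariant under right translation, it contains a vector $v$ with $v(e)\not=0$. Take any nonzero $F\in\F_X$, scale it so that Lemma~\ref{lem-kis} applies, and let $x_n$ be as in that lemma. Because $\pi$ is faithful and irreducible, there are contractions $c_n\in B$ with
\[
(\pi(c_n^*x_nbx_nc_n)v(e)\,|\,v(e))\to\|v(e)\|^2.
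\]
Thus $\liminf(\rho(c_n^*x_nbx_nc_n)v\,|\,v)>0$. But $F\rho(x_nc_n)$ annihilates $v$, so this contradicts Lemma~\ref{lem-kis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exist}\textnormal{(3)}]
We shall construct an adjointable equivariant isometry $V:L^\infty\to X$.

We first claim that for every nonzero $F\in\F_X$ there are contractions $W_n\in FN$ with $W_n^*W_n\to1$ strongly. Scale $F$ and take $x_n$ as in Lemma~\ref{lem-kis}. We may suppose that $a_n:=x_nbx_n$ has norm greater than $1/2$. Let $\{e_n\}$ be an approximate identity for $B$. Because $B$ is purely infinite, there exist $c_n'$ with $\|c_n'^*(a_n-\frac12)_+c_n'-e_n\|<1/n$. Put $c_n=g(a_n)c_n'$, where $g(\lambda)^2=(\lambda-\frac12)_+/\lambda$. Then $\|c_n^*a_nc_n-e_n\|<1/n$ and $\|c_n\|\leq2$. So $W_n'=F\rho(x_nc_n)$ is a bounded sequence with $W_n'^*W_n'\to1$ strongly, and we can take $W_n=W_n'\max(1,W_n'^*W_n')^{-1/2}$.

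Next we find room in $X$ for infinitely many such operators. Since $\Prim B$ is a point and $G$ is infinite, Proposition~\ref{prop-count} shows that no nonzero element of $\W_X$ is tight. Hence no nonzero element of $M_X$ is tight. In particular, $M_X$ is infinite-dimensional, and contains a sequence of nonzero orthogonal positive elements $h_k$. Let $\{\xi_i\}$ be dense in $X$. Because $h_k$ is not tight, there is a positive $z_k\in h_kM_Xh_k$ of norm one with $\|z_k\xi_i\|\leq2^{-k}$ for $i\leq k$. Choose a nonzero $F_k\in(z_k-\frac12)_+\F_X$. The $F_k$ have orthogonal ranges. Every contraction $W\in F_kN$ satisfies $W=\min(2z_k,1)W$, and hence
\begin{equation}\label{eq-room}
\|W^*\xi_i\|\leq2^{1-k}\quad\text{for }i\leq k.
\end{equation}

Now let $\{k_1<k_2<\cdots\}$ be any infinite subset of $\N$, and let $\{\zeta_i\}$ be dense in $L$. Set $d_1=1\in N$. Given $d_n$, we use the claim to choose a contraction $W_n\in F_{k_n}N$ such that
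\[
d_{n+1}:=\big(d_n(1-W_n^*W_n)d_n\big)^{1/2}
\]
satisfies $\|d_{n+1}\zeta_i\|\leq1/n$ for $i\leq n$. The operators $W_nd_n$ have orthogonal ranges, $(W_nd_n)^*W_nd_n=d_n^2-d_{n+1}^2$, and $d_n\to0$ strongly. So $\sum W_nd_n$ converges strongly to an equivariant map $L\to X$ which preserves inner products. Doing this for each set in a partition of $\N$ into infinitely many infinite sets gives an isometry $V:L^\infty\to X$. By \eqref{eq-room}, the series for $V^*\xi_i$ converges absolutely for each $i$, and so $V$ is adjointable.

Thus $X\cong X'\oplus L^\infty$, where $X'=(1-VV^*)X$ is integrable, and Lemma~\ref{lem-swindle} gives $X\cong L^\infty$.

Finally, let $D$ be separable and let $\mathcal{G}$ be a $D$--$C$ imprimitivity bimodule. The operators $\zeta\mapsto F\otimes\zeta$, for $F\in\mathcal{G}$, form a saturated proper structure on the module $\mathcal{G}\otimes_CL$, and its fixed-point algebra is isomorphic to $D$. By what we have just proved, $\mathcal{G}\otimes_CL\cong L^\infty\cong X$.
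\end{proof}

\section{The symmetric imprimitivity theorem for integrable actions}

A canonical construction is automatically equivariant for other symmetries. This gives a symmetric imprimitivity theorem whose hypotheses refer only to the two actions; in \cite{ahrw,ahrw2} one needs dense subspaces which are compatible with both. For an integrable action $\sigma$ on $A$, we write $\F_\sigma$ and $D_\sigma$ for the spaces $\F_X$ and $D_X$ associated to $X=A$.

\begin{thm}
Let $\sigma$ and $\tau$ be commuting integrable actions of second countable groups $K$ and $H$ on a separable $C^*$-algebra $A$. Suppose that each of them is free on $\Prim A$ and has bounded sojourn times. Then $\tau$ and $\sigma$ induce continuous actions on $D_\sigma$ and $D_\tau$, and
\[
(\F_\sigma\rtimes_rH)\otimes_{A\rtimes_r(K\times H)}(\F_\tau\rtimes_rK)\widetilde{\ }
\]
is a $(D_\sigma\rtimes_rH)$--$(D_\tau\rtimes_rK)$ imprimitivity bimodule.
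\end{thm}

\begin{proof}
By Theorem~\ref{thm-sojourn} and Proposition~\ref{prop-rigid}, $\F_\sigma$ is a separable proper structure. By Theorem~\ref{thm-exist}(2), its ideal $I$ acts nondegenerately on $L=L^2(K,A)$. The elements of $C=A\rtimes_rK$ are tight, so an approximate identity for $I$ is one for $C$, and $I=C$.

Let $H$ act pointwise on $L$, and define $\tau_h(F)=\tau_h\circ F\circ\tau_h^{-1}$. This gives isometric actions on $\F_\sigma$, $D_\sigma$ and $C$ which are compatible with the bimodule structure, and the action on $C$ is the usual one. For $F,F'\in\F_\sigma$, the function $h\mapsto\|\tau_h(F)-F'\|$ is lower semicontinuous. Since $\F_\sigma$ is separable, Baire's theorem shows that for each $\epsilon>0$ there is a nonempty open subset of $H$ on which $\tau_h(F)$ varies by less than $\epsilon$. Thus the action on $\F_\sigma$ is continuous, and hence so is the action on $D_\sigma$. By Combes' theorem \cite{com}, $\F_\sigma\rtimes_rH$ is an imprimitivity bimodule between $D_\sigma\rtimes_rH$ and $C\rtimes_rH=A\rtimes_r(K\times H)$. The same applies with the two actions interchanged, and we take the tensor product, as in \cite{kas}.
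\end{proof}

\section{Free actions on graph algebras}

Let $E$ be a countable directed graph. We follow the conventions of \cite{ahrw}, so that the Cuntz--Krieger family $\{s_e,p_v\}$ generating $C^*(E)$ satisfies $s_e^*s_e=p_{r(e)}$ and $s_es_e^*\leq p_{s(e)}$. We write $v\geq w$ if there is a path, possibly of length zero, from $v$ to $w$. Suppose that a countable group $G$ acts freely on $E$. Pask and Raeburn proved that the induced action $\alpha$ on $C^*(E)$ is proper and saturated, and that the resulting fixed-point algebra is a copy of $C^*(G\backslash E)$ \cite[\S1]{pr}. We can now say when their construction is the only possible one.

\begin{cor}\label{cor-graph}
The following are equivalent:
\begin{enumerate}
\item[(1)] $\sup_{w\in E^0}|\{g\in G:g\cdot v\geq w\}|<\infty$ for every $v\in E^0$;
\item[(2)] $C^*(E)$ has exactly one proper structure;
\item[(3)] $M(C^*(E))^\alpha=M(C^*(G\backslash E))$.
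\end{enumerate}
If these conditions fail, there are at least $2^{\aleph_0}$ saturated proper structures.
\end{cor}

\begin{proof}
By Theorems~\ref{thm-dichotomy} and~\ref{thm-sojourn}, it suffices to show that (1) is equivalent to bounded sojourn times. The sets $U_v=\{P:p_v\notin P\}$ are compact and open, they cover $\Prim C^*(E)$, and $g^{-1}\cdot P\in U_v$ if and only if $p_{g\cdot v}\notin P$. So we need to see that $U_{v_1}\cap\dots\cap U_{v_n}$ is nonempty if and only if there exists $w$ with $v_i\geq w$ for all $i$. If there is such a $w$, the intersection contains $U_w$. Conversely, the ideal generated by $p_{v_i}$ is $\clsp\{s_\mu s_\nu^*:v_i\geq r(\mu)=r(\nu)\}$. If there is no such $w$, the product of these ideals is $0$, and every primitive ideal contains one of them.
\end{proof}

\begin{example}
Let $E$ have vertices $v_k$ and $w_{n,k}$, for $k\in\Z$ and $n\geq1$, with one edge to $w_{n,k}$ from each of $v_k$ and $v_{k+n}$. Let $\Z$ act by translating $k$. The suprema in Corollary~\ref{cor-graph} are at most $2$, so the system is rigid, and every integrable module has a unique proper structure. But $U_{v_0}$ meets its translate $U_{v_n}$ for every $n$. So the action on $\Prim C^*(E)$ is not proper, and the converse of Meyer's theorem fails.
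\end{example}

\begin{example}\label{ex-none}
Now take vertices $v_k$ and $w_{n,k}$ for $n\geq2$, with one edge $e_{n,k,j}$ from $v_{k+j}$ to $w_{n,k}$ for each $0\leq j<n$, and let $B=C^*(E)$. The sinks generate an ideal $J=\bigoplus_{n,k}M_{n+1}(\mathbb{C})$ with $B/J=c_0(\Z)$, and $\Z$ acts freely on $\Prim B$. The projections
\[
q_{n,k}=\frac1n\sum_{i,j}s_{e_{n,k,i}}s_{e_{n,k,j}}^*
\]
satisfy $\|q_{n,k}p_{v_l}\|\leq n^{-1/2}$, so $q=\sum q_{n,k}$ converges strictly to an invariant projection which is dominated by $p=\sum p_{v_k}$. The module $X=(p-q)B$ is full and integrable, and we claim that it has no proper structure.

Let $\chi$ be the character of $B$ with $\chi(p_{v_0})=1$, and let $\pi_n$ be the irreducible representation associated to $w_{n,0}$. If $\F$ is a proper structure, then there exists $F\in\F$ such that $c=F^*F$ has $\Ind\chi(c)\not=0$. The operators $\Ind\chi(\rho(p_{v_k}))$ are rank-one projections with sum $1$. So for some $r=\rho(p_{v_k})$ and some $\lambda>0$, the element $rcr-\lambda r$ belongs to $\ker\Ind\chi=J\rtimes\Z$. Hence $\|\Ind\pi_n(rcr-\lambda r)\|\to0$. Since $\Ind\pi_n(r)$ has rank $n$, the operator $\Ind\pi_n(c)$ has rank at least $n$ for large $n$. But it factors through $X\otimes_B\H_{\pi_n}$, which has dimension $n-1$. This proves the claim. Thus even for free actions of $\Z$, we cannot replace $X^\infty$ by $X$ in Theorem~\ref{thm-exist}(2).
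\end{example}

\end{document}
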